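\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\T}{{\cal T}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Non-supersymmetric Three-family Orientifold\\[2mm]
without Tachyons or Tadpoles}

\vspace*{0.4in}
{\bf Abstract}
\end{center}
From nine $N=2$ minimal models at level 1 we construct a four-dimensional orientifold that has no
space-time supersymmetry, no open or closed string tachyons, and no NS-NS or R-R tadpoles at lowest
order. The part of its spectrum that is chiral under $SU(3)\times SU(2)\times U(1)$ consists of exactly
three standard model families. An earlier computer search among simple current orientifolds of Gepner
models produced no spectrum with these properties. We use an automorphism invariant, a
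$\mathbb Z_2\times\mathbb Z_2$ permutation orbifold and permutation branes. The observable gauge group
is $U(4)\times Sp(2)\times Sp(2)$, and its massless spectrum is explicitly non-supersymmetric. Some of
the matter shared with the hidden sector is chiral under the full Chan-Paton group, but not under the
standard model. The entire construction can be verified by hand.

\vskip .4in

\newpage

In \cite{GS2} Gato-Rivera and Schellekens asked whether rational conformal field theory can produce a
non-supersymmetric open string spectrum that contains the standard model and has neither tachyons nor
tadpoles. Let us first recall what they found.

They started from the tachyon-free closed strings obtained in \cite{GS1} from Gepner models
\cite{Gepner}. About 30000 modular invariant partition functions (MIPFs) gave more than 3.5 million
tachyon-free brane configurations containing the standard model. These led to 896 solutions of the
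tadpole conditions, and every one of them had a supersymmetric bulk and a supersymmetric massless
spectrum. Non-supersymmetric solutions appeared only when the standard model was given up.

Other non-supersymmetric orientifolds meet part of the requirements. Three-family spectra have been
obtained with anti-branes or branes at angles \cite{AIQ,IMR,BKLO,AAJ}, but there at least the dilaton
tadpole remains. Scherk-Schwarz orientifolds \cite{ADS} can be free of tachyons and of all massless
tadpoles. The closest to our purpose are the chiral models of \cite{SST}, whose spectra are however not
those of a three-family standard model. A recent review is \cite{DMS}. We are not aware of an earlier
example that meets all the requirements.

Here we present one. It has the following properties.
\begin{enumerate}
\item The closed sector contains no tachyon and no massless gravitino.
\item The open sector contains no tachyon, whether observable, hidden or mixed.
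\item All massless NS-NS and R-R tadpoles cancel between the disk and the crosscap.
\item The Chan-Paton group is
\begin{equation}\label{group}
U(4)\times Sp(2)_L\times Sp(2)_R\times\big[\,U(2)\times Sp(4)^2\times Sp(2)^2\,\big],
\end{equation}
where $Sp(2)\cong SU(2)$ and the brackets enclose the hidden sector. The first three factors contain
$SU(3)\times SU(2)\times U(1)$ with a massless $Y$ boson. The matter that is chiral with respect to this
subgroup (``SM-chiral'') is precisely three families.
\item The massless observable spectrum is not supersymmetric. For example, there are no winos.
\end{enumerate}
Property 4 meets the definition of the standard model as it is stated in \cite{GS2}. That definition
goes back to \cite{ADKS}, where a further restriction was put on the hidden sector. Our example does not
obey that restriction, and we return to this at the end. Our consistency criteria are the usual ones: a
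modular invariant torus, and Klein bottle, annulus and Moebius amplitudes that have a particle
interpretation and factorize on boundary and crosscap states.

The tools are known. We use permutation branes \cite{Recknagel} and permutation crosscaps
\cite{BM,Hosomichi} in a permutation orbifold. Orientifolds of such orbifolds were suggested in
\cite{MS}. The orbifold serves to turn orthogonal Chan-Paton groups into symplectic ones, as it does in
the $\mathbb Z_2\times\mathbb Z_2$ model of Berkooz and Leigh \cite{BL}. Since the result depends on
several signs, we derive the amplitudes that we need.

We start with one chiral half of the tensor product $1^9$, in light-cone gauge. Each minimal model is a
free boson with momenta $n_i/\sqrt{12}$, and the two transverse fermions are bosonized with helicity
$\nu/2$. World-sheet supersymmetry requires the integers $\nu,n_1,\ldots,n_9$ to be all even (NS) or all
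odd (R). The conformal weight and the GSO projection are
\begin{equation}\label{untw}
L_0=\frac{\nu^2}{8}+\sum_i\frac{n_i^2}{24}+N_{\rm osc},\qquad \nu+\sum_i n_i\equiv 2\pmod 4,
\end{equation}
and the squared mass is proportional to $L_0-\frac12$. This projection is the extension by the massive
Ramond current with all $n_i=3$, so it does not impose space-time supersymmetry. The representations
$\Hs_x$ are labelled by $x=(n_i \bmod 3)\in V=\mathbb F_3^9$, and $L_0-\frac12\equiv-\frac13\,x\cdot x$
mod 1 on $\Hs_x$. We call the number of non-zero entries of $x$ its length. From (\ref{untw}), the states
with $L_0\le\frac12$ are a massless vector for length 0, one tachyon for length 1, one massless scalar for
length 3, and one massless fermionic state for length 9.

Even permutations of the factors act on this theory. Let $\rho$ be a product of an even number $t$ of
disjoint transpositions. A momentum state fixed by $\rho$ is multiplied by
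\begin{equation}\label{sign}
\prod_{(ij)\in\rho}(-1)^{\lfloor n_i/2\rfloor}.
\end{equation}
In the NS sector this holds because states with odd $n_i/2$ are world-sheet fermions. The R sector
follows by spectral flow, whose generator is invariant under even permutations. For $x$ in the fixed
subspace $V^\rho$ we define
\[
\chi^\rho_x=\Tr_{\Hs_x}(-1)^\nu\rho\,q^{L_0-1/2},\qquad
\hat\chi^\rho_x=\Tr_{\Hs_x}(-1)^\nu\rho\,\T q^{L_0-1/2},\qquad \T=(-1)^{3(L_0-1/2)} .
\]
Note that $\T=\pm1$, and that $\T=1$ on massless states.

In the sector twisted by $\rho$, each transposed pair carries a single {\it odd} integer $m$, both in NS
and in R. The conformal weight and the projection become
\begin{equation}\label{tw}
L_0=\frac{\nu^2}{8}+\sum_{\rm fixed}\frac{n^2}{24}+\sum_{\rm pairs}\frac{m^2+3}{48}+N_{\rm osc},
\qquad \nu+\sum n+\sum m\equiv2\pmod 4,
\end{equation}
with $N_{\rm osc}\in\frac12\mathbb Z_{\ge0}$. The twisted characters $\chi_{\rho,y}$ are labelled by
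$y=(n,m \bmod 3)$, with one entry for each of the $9-t$ cycles. For $x\in V^\rho$, the product $x\cdot y$
has one term per cycle. With $\omega=e^{2\pi i/3}$, and omitting the usual factors from the non-compact
bosons, the annulus and Moebius channel transformations are
\begin{align}
S:\quad \chi^\rho_x&\to 3^{-(9-t)/2}\sum_y\omega^{-x\cdot y}\,\chi_{\rho,y},\label{S}\\
P:\quad \hat\chi^\rho_x&\to -\,i^{\,t}\,3^{-(9-t)/2}\sum_{y\in V^\rho}\omega^{x\cdot y}\,
\hat\chi^\rho_y.\label{P}
\end{align}

To derive (\ref{tw})--(\ref{P}), write the GSO projector as $\frac12(1-i^{\nu+\sum n})$. In each spin
structure the trace is then a product of one-dimensional Gaussian sums. We Poisson resum each of them
after inserting $\omega^{ny}$, or a chemical potential in the case of $\nu$. Under $S$ the fixed factors
behave as they do for $\rho=1$, and a transposed pair gives
\[
\frac1{\eta(2\tau)}\sum_{n\equiv\delta\,(2)}(-1)^{\lfloor n/2\rfloor}\omega^{ny}q^{n^2/12}\ \to\
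\frac{\sqrt3}{\eta(\tau/2)}\sum_{m\ {\rm odd},\ m\equiv y\,(3)}i^{\,\delta m}q^{m^2/48},
\qquad\delta=0,1 .
\]
The factor $i^{\,\delta m}$ produces the projection in (\ref{tw}). In the odd spin structure each fixed
factor gives a phase $i$, and $\nu$ gives $-i$. These cancel because $9-2t\equiv1$ mod 4. This proves
(\ref{tw}) and (\ref{S}).

For $P$, which maps $q=e^{-2\pi\ell}$ to $e^{-\pi/2\ell}$, we note that the NS part of $\hat\chi^\rho_x$
is the imaginary part of the unprojected trace with $\T$ replaced by $e^{-3\pi iL_0}$. The
one-dimensional sums then carry the following weights.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc|c}
 & $\nu$ & fixed factor & pair & phases\\ \hline
NS & $e^{i\pi\nu^2/8}$ & $e^{-i\pi n^2/8}$ & $1$ & $e^{i\pi/4},\ e^{-i\pi/4},\ 1$\\
R & $\sqrt2\cos\frac{\pi\nu}4$ & $\sqrt2\cos\frac{\pi n}4$ & $(-1)^{\lfloor n/2\rfloor}$ & $1,\ -1,\ i$\\
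R, odd & $\sqrt2\sin\frac{\pi\nu}4$ & $\sqrt2\sin\frac{\pi n}4$ & $(-1)^{\lfloor n/2\rfloor}$ &
$-i,\ -i,\ i$
\end{tabular}
\end{center}
Each weight is a combination of at most two plane waves. For example,
$\sqrt2\,e^{-i\pi n^2/8}=e^{-i\pi/4}+e^{i\pi/4}(-1)^{n/2}$ for even $n$. Resummation returns the sum with
the complex conjugate weight, times the phase in the last column. For a fixed factor or a pair there is
also a factor $\sqrt3$, and the new sum runs over $n\equiv-y$ or $n\equiv y$ mod 3 respectively. With
$9-2t$ fixed factors and $t$ pairs, the phases multiply to $-i^{\,t}$ in the last two rows. In the first
row they give $i^{\,t}$, and complex conjugation reverses the sign of the imaginary part. This proves
(\ref{P}).

We can now define the closed string. We will need the mutually orthogonal vectors
\begin{align*}
v&=(1,1,1,1,1;\,0,0,0,0), & z_1&=(0^5;\,1,1,-1,-1),\\
w&=(1,1,-1,-1,0;\,1,1,1,1), & z_2&=(0^5;\,1,-1,1,-1),\\
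u_1&=(1,-1,0,0,0;\,0,0,0,0), & z_3&=(0^5;\,1,-1,-1,1),\\
u_2&=(0,0,1,-1,0;\,0,0,0,0),
\end{align*}
and the commuting permutations
\[
\sigma=(12)(34),\qquad\gamma_1=(67)(89),\qquad\gamma_2=(68)(79),\qquad\gamma_3=(69)(78).
\]
They all fix $v$ and $w$. The $-1$ eigenspace of $\sigma$ is spanned by $u_1,u_2$, and that of $\gamma_i$
by the two $z_j$ with $j\ne i$. Since $v\cdot v=w\cdot w=2$, the map
\begin{equation}\label{R}
Rx=x-(x\cdot v)\,v-(x\cdot w)\,w
\end{equation}
is $-1$ on the plane $W$ spanned by $v,w$, and $+1$ on $W^\perp$. It is orthogonal, and therefore
$\sum_x\chi_x\bar\chi_{Rx}$ is a symmetric MIPF of automorphism type.

We divide this theory by the left-right symmetric action of $\Gamma=\{1,\gamma_1,\gamma_2,\gamma_3\}$.
By (\ref{S}), the twisted sectors again pair $y$ with $Ry$. Here $R$ is given by (\ref{R}), with the
entries of the subtracted vectors summed over each cycle. In the sector twisted by $\gamma_i$, an element
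$\gamma_j\neq\gamma_i$ acts on each chiral half by an involution $U$ that interchanges the two pairs. The
two choices of discrete torsion are $\pm U\otimes U$, and we take the upper sign.

The absence of tachyons rests on one observation. {\it The label $y$ of a tachyonic chiral state,
untwisted or twisted by $\gamma_i$, has at most one non-zero entry among the first five, and $y\cdot v$
and $y\cdot w$ do not both vanish.} For untwisted states this is clear, since $y$ has length 1. In
(\ref{tw}) the two pairs contribute at least $\frac16$, and so does each non-zero $n$. Hence
$L_0<\frac12$ requires $\nu=0$ and at most one non-zero $n$, equal to $\pm2$. If there is one, then
$y\cdot v\ne0$. If there is none, then $m^2+m'^2<18$, and the projection forces $m+m'=\pm2$, so that
$y\cdot w\ne0$.

Every non-zero vector in $W$ has at least three non-zero entries among the first five. So if $y$ is
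tachyonic, $Ry$ has at least two, and is not tachyonic. Hence there are no closed string tachyons. A
massless gravitino would need a massless vector on one side. That occurs only for the untwisted label 0,
which is paired with itself and contains no massless fermion. This establishes property 1.

We turn to the boundary states. Let $\pi\in\Gamma\cup\sigma\Gamma$ have $t_\pi$ transpositions and $-1$
eigenspace $V_\pi^-$, and let $|x\rangle\!\rangle$ be the standard Ishibashi state of
$\Hs_x\otimes\Hs_{-x}$. Its image under $1\otimes\pi$ exists in our MIPF if $Rx=-\pi x$, that is, if $x$
lies in $I_\pi=W\oplus V_\pi^-$. The permutation branes are
\begin{equation}\label{B}
|\pi,a\rangle=3^{5/4-t_\pi/2}\sum_{x\in I_\pi}\omega^{a\cdot x}\,(1\otimes\pi)|x\rangle\!\rangle ,
\qquad a\in V .
\end{equation}
Their tensions are proportional to $g=3^{2-t_\pi/2}$. The overlap of two such states contains the
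characters $\chi_x^{\pi\pi'}$ with $x\in J=I_\pi\cap I_{\pi'}$. Since $\pi$ and $\pi'$ are commuting
involutions, $\dim J=2+\frac12(t_\pi+t_{\pi'}-t_{\pi\pi'})$. When we apply (\ref{S}), all powers of 3
therefore cancel, and the annulus is
\begin{equation}\label{A}
A_{(\pi,a)(\pi',a')}=\sum_y\chi_{\pi\pi',y},\qquad\hbox{where }\ x\cdot y=x\cdot(a'-a)\ \hbox{ for all }
x\in J .
\end{equation}

We only use branes with $a\cdot z_j=0$ for all $j$, which are $\Gamma$-invariant. With our discrete
torsion they do not split into fractional branes. Indeed, $U$ interchanges two Ramond strings whose
ground states $m=\pm1$ have opposite fermion parity. It therefore has opposite eigenvalues on
$(m,m')=(1,1)$ and on the conjugate state $(-1,-1)$, and $U\otimes U$ removes the twisted Ishibashi states
with $\Gamma$-invariant labels. Thus $\Gamma$ acts on the Chan-Paton labels in its two-dimensional
projective representation (compare \cite{BL,FHSSW}). The factor 2 from this dimension cancels the orbifold
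normalization $|\Gamma|^{-1/2}$, and (\ref{B}) and (\ref{A}) hold unchanged in the orbifold.

The crosscap state is the sum of four crosscaps of negative tension,
\begin{equation}\label{C}
|C\rangle=-2\,\T\sum_{\gamma\in\Gamma}|\gamma,0\rangle .
\end{equation}
Here $\T$ acts on one chiral half, and the prefactor is the usual $2^{D/2}|\Gamma|^{-1/2}$ with $D=4$.
The resulting Klein bottle is $\frac12\cdot\frac14\sum_{\gamma,\gamma'}A_{(\gamma,0)(\gamma',0)}$, at
doubled argument. By (\ref{A}), the term $(\gamma,\gamma')$ contains once each label of the
$\gamma\gamma'$-twisted sector with $Ry=\gamma y$. That is the trace of $\Omega\gamma$ in this sector, so
the Klein bottle projects the torus correctly.

Our branes all have $\pi\in\sigma\Gamma$ and $a\cdot v=0$. They are specified by $\pi$ and the three
numbers
\[
p_1=a\cdot u_1,\qquad p_2=a\cdot u_2,\qquad s=a\cdot w .
\]
We call a brane heavy if $\pi=\sigma$ ($g=3$), and light if $\pi=\sigma\gamma_i$ ($g=1$). Orientation
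reversal sends $a$ to $-\pi a$, and hence $s$ to $-s$. By (\ref{A}), the open strings between two of these
branes have the labels that satisfy
\begin{equation}\label{cond}
y\cdot v=0,\qquad y\cdot u_i=\Delta p_i,\qquad y\cdot w=\Delta s,\qquad
y\cdot z_j=0\ \hbox{ if }\pi z_j=\pi'z_j=-z_j .
\end{equation}

The Moebius amplitude of a brane $\alpha=(\pi,a)$ follows from (\ref{B}), (\ref{C}) and (\ref{P}). The
powers of 3 cancel as before. With $\rho=\pi\gamma$, the crosscap $\gamma$ contributes
$\frac12i^{\,t_\rho}\sum_y\hat\chi^\rho_y$, summed over the $y\in V^\rho$ with $y-a$ orthogonal to
$I_\pi\cap I_\gamma$. These are exactly the $\rho$-invariant solutions of (\ref{cond}) for strings from
$\alpha$ to its image $\alpha'$, for which $\Delta p_i=0$ and $\Delta s=-2s=s$. Now $\rho$ runs over
$\sigma\Gamma$, and $i^{\,t_\rho}$ is $-1$ for $\rho=\sigma$ and $+1$ otherwise. Hence the Moebius
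amplitude is the trace over the $\alpha\alpha'$ sector with the insertion
\begin{equation}\label{M}
\Omega_o=\tfrac12\,(\gamma_1+\gamma_2+\gamma_3-1)\,\sigma\,\T .
\end{equation}
The factor $\frac12(\gamma_1+\gamma_2+\gamma_3-1)$ is $+1$ on $\Gamma$-invariant states and $-1$ on the
other three representations of $\Gamma$. So $\Omega_o^2=1$, and the annulus and Moebius strip have a
particle interpretation at every mass level. States with $\Omega_o=+1$ give symmetric tensors, and the
others anti-symmetric ones. The gauge boson has $\Omega_o=+1$. Therefore $N$ branes with $s=0$ give
$Sp(N)$, while $N$ branes with $s\ne0$ and their images give $U(N)$. Without the orbifold, the heavy branes
would have had orthogonal groups.\footnote{The signs can be checked in supersymmetric cases. Without
permutations, the same computation gives $Sp(4)$ for $1^9$ and $SO(8)$ for $1^6$ in six dimensions, in
agreement with \cite{ABPSS}. For the diagonal $1^6$ model divided by $\Gamma$, it gives $Sp(8)$ with one
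symmetric and nine anti-symmetric hypermultiplets, since two of the twenty products of three chiral
primaries are $\Gamma$-invariant. The irreducible gauge anomaly of that spectrum vanishes.}

Next we derive the tadpole conditions. The state $|C\rangle+\sum_\alpha N_\alpha|\alpha\rangle$, with
images included in the sum, must have no massless component. It has no twisted part, so we only have to
list the vectors of length 0, 3 and 9 in $I_\pi=W\oplus V_\pi^-$. Adding a non-zero element of $V_\pi^-$ on
a transposed pair changes the length of that pair from 2 to 1, or from 0 to 2. Length 9 requires a
non-zero fifth entry, and hence a $W$-component $\pm v$ or $\pm(v\pm w)$, whose zero pairs, and only
those, must be filled. Length 3 requires a $W$-component $\pm v$, because the component 0 gives even
lengths and the others give at least 4. This leaves the following cases.
\begin{enumerate}
\item $x=0$. This is the dilaton tadpole, which requires
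$\sum_\alpha N_\alpha g_\alpha=2(9+3+3+3)=36$.
\item $x=\pm v\pm z_i$ (R-R). These couple to the permutations containing $\gamma_j$ or $\gamma_k$, where
$\{i,j,k\}=\{1,2,3\}$. Since $\gamma_k=\gamma_j\gamma_i$, and $\gamma_i=-1$ on the massless state by
(\ref{sign}), the two couplings have opposite signs. The crosscaps therefore cancel among themselves. The
branes do so if $\sigma\gamma_1$, $\sigma\gamma_2$ and $\sigma\gamma_3$ occur with equal total
multiplicities.
\item $x=\pm(v-w)\pm u_1$ and $x=\pm(v+w)\pm u_2$ (R-R). These do not couple to the crosscap, and
$\Gamma$ acts trivially on them. Given the symmetry $s\to-s$, the conditions are
$\sum_\alpha N_\alpha g_\alpha\,\omega^{s+p_i}=0$ for $i=1,2$.
\item $x=\pm v\pm u_1\pm u_2$ (NS-NS). In the same way we get
$\sum_\alpha N_\alpha g_\alpha\,\omega^{p_1\pm p_2}=0$.
\end{enumerate}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c||cccc}
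brane & $\pi$ & $(p_1,p_2,s)$ & $N$ & $Ng$ & $s+p_1$ & $s+p_2$ & $p_1+p_2$ & $p_1-p_2$\\ \hline
${\bf a}$    & $\sigma\gamma_1$ & $(0,0,1)$ & 4 & 4 & 1 & 1 & 0 & 0\\
${\bf a}'$   & $\sigma\gamma_1$ & $(0,0,2)$ & 4 & 4 & 2 & 2 & 0 & 0\\
${\bf b}$    & $\sigma$         & $(0,1,0)$ & 2 & 6 & 0 & 1 & 1 & 2\\
${\bf c}$    & $\sigma$         & $(1,0,0)$ & 2 & 6 & 1 & 0 & 1 & 1\\ \hline
${\bf h}_1$  & $\sigma\gamma_3$ & $(1,1,1)$ & 2 & 2 & 2 & 2 & 2 & 0\\
${\bf h}_1'$ & $\sigma\gamma_3$ & $(1,1,2)$ & 2 & 2 & 0 & 0 & 2 & 0\\
${\bf h}_2$  & $\sigma\gamma_2$ & $(0,2,0)$ & 4 & 4 & 0 & 2 & 2 & 1\\
${\bf h}_3$  & $\sigma\gamma_2$ & $(2,0,0)$ & 4 & 4 & 2 & 0 & 2 & 2\\
${\bf h}_4$  & $\sigma\gamma_3$ & $(1,2,0)$ & 2 & 2 & 1 & 2 & 0 & 2\\
${\bf h}_5$  & $\sigma\gamma_3$ & $(2,1,0)$ & 2 & 2 & 2 & 1 & 0 & 1
\end{tabular}
\caption{\em The brane configuration. Primes denote orientifold images. The last four columns are
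computed modulo 3.}
\label{tab}
\end{center}
\end{table}

Table \ref{tab} gives a solution. The entries $Ng$ add up to 36, and each $\sigma\gamma_i$ occurs with
total multiplicity 8. In each of the last four columns, the rows with a given value 0, 1 or 2 have
$\sum Ng=12$. This proves property 3, and the Chan-Paton group is (\ref{group}). All multiplicities are
even, so an $Sp(2)$ probe brane sees an even number of doublets and detects no global anomaly
\cite{Uranga}.

Suppose there were an open string tachyon. Its label has $y\cdot v=0$ and at most one non-zero entry among
the first five, so all five vanish. Then $\Delta p_1=\Delta p_2=0$, and the observation made above gives
$\Delta s\ne0$. In table \ref{tab} this happens only between ${\bf a}$ and ${\bf a}'$, and between
${\bf h}_1$ and ${\bf h}_1'$. These sectors are untwisted, and the last condition in (\ref{cond}) excludes
a single non-zero entry among the last four. This proves property 2.

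We now count massless fermions. They have $\nu$ and all $n$ and $m$ equal to $\pm1$. The condition
$y\cdot v=0$ says that four of $n_1,\ldots,n_5$ have a common sign $\epsilon$, and one has the opposite
sign. The position of the latter is fixed by $\epsilon$ and $\Delta p_i$, and there is no solution if both
$\Delta p_i$ are non-zero. Let $Z$ be the sum modulo 3 of the entries of $y$ after the first five. Then
$y\cdot w=\Delta s$ becomes
\[
Z=\Delta s\quad(\Delta p_1=\Delta p_2=0),\qquad Z=\Delta s+\epsilon\quad(\Delta p_2\ne0),\qquad
Z=\Delta s-\epsilon\quad(\Delta p_1\ne0).
\]
The GSO projection gives $\nu=-\epsilon$ if the integer sum of the remaining $n$ or $m$ is 0 mod 4, and
$\nu=\epsilon$ if it is 2 mod 4. For each $\epsilon$ we find the following numbers of states, with $\nu$ in
parentheses.
\begin{center}
\begin{tabular}{l|l|c|c}
branes & remaining signs & $Z=0$ & each of $Z=\pm1$\\ \hline
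light, same $\pi$ & four, equal in pairs & $2\,(-\epsilon)$ & $1\,(-\epsilon)$\\
light, different $\pi$ & $m=m'$ & none & $1\,(\epsilon)$\\
heavy and light & $m,m'$ free & $2\,(-\epsilon)$ & $1\,(\epsilon)$\\
both heavy & four, free & $6\,(-\epsilon)$ & $1\,(-\epsilon)+4\,(\epsilon)$
\end{tabular}
\end{center}
If $\Delta s=0$, or if $\Delta p_1=\Delta p_2=0$, the two values of $\epsilon$ give opposite helicities and
the sector is non-chiral. If $\Delta s=1$ and only $\Delta p_2$ is non-zero, we must add the case
$\epsilon=-1$, $Z=0$ to the case $\epsilon=1$, $Z=-1$. Between a heavy and a light brane this gives three
states of the same helicity. Between two light branes the net number is one. If only $\Delta p_1$ is
non-zero, the helicities are reversed.

The fermions that are chiral with respect to the full group (\ref{group}) are therefore
\begin{align}
\hbox{Observable:}\quad & 3\times(4,2_L)+3\times(4^*,2_R),\label{OO}\\
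\hbox{Mixed:}\quad & (4,4_2)+(4^*,4_3)+3\times(2_R,2_1)+3\times(2_L,2_1^*),\label{OH}\\
\hbox{Hidden:}\quad & (2_1,2_4)+(2_1^*,2_5),
\end{align}
where a subscript $i$ refers to ${\bf h}_i$. As a check, the cubic anomaly of $U(4)$ is $6-6+4-4=0$, and
its formal counterpart for $U(2)$ is $6-6+2-2=0$. We embed the standard model in the Pati-Salam manner,
with $Y=T_{3R}+\frac12(B-L)$. This generator lies in $SU(4)\times Sp(2)_R$, so it cannot acquire a mass by
mixing with axions. Line (\ref{OO}) consists of three families, with right-handed neutrinos. Restricted
to the observable group, line (\ref{OH}) is four copies of $4+4^*$ and six copies each of $2_L$ and $2_R$,
which is non-chiral. This proves property 4.

Finally we complete the massless observable spectrum, using (\ref{cond}), (\ref{M}) and (\ref{sign}).

In the ${\bf ab}$ sector, a massless scalar has at most two non-zero $n$ by (\ref{tw}). Then (\ref{cond})
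requires two opposite non-zero entries among $y_3,y_4,y_5$, with $y_3-y_4$ given. There are three
solutions, one for each value of $Z$. The GSO projection requires $m=m'=\pm1$, so $Z\ne0$ and two of them
survive. The same holds for ${\bf ac}$.

The ${\bf bc}$ sector has no massless fermions. Its scalars have one non-zero entry in each of the pairs
$(12)$ and $(34)$. The third one is in position 5 (two solutions) or among the last four (eight
solutions).

The ${\bf aa}$ sector has four fermionic states and no scalars. The ${\bf aa}'$ sector has two fermionic
states of opposite helicity, with $\Omega_o=1$. It also has two scalars, with labels proportional to
$(1,1,0,0,1;0^4)$ and $(0,0,1,1,1;0^4)$ and with $\Omega_o=-1$.

In the ${\bf bb}$ and ${\bf cc}$ sectors, $\sigma=1$ on all massless states. The last four entries of the
twelve fermionic states are those of $\pm z_i$, on which $\gamma_i=-1$. None of these states has a
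$\Gamma$-invariant component, so they are all anti-symmetric tensors of $Sp(2)$, that is, singlets. The
eight scalars have three equal non-zero entries among the last four. They form two free $\Gamma$-orbits,
and hence give two triplets and six singlets.

Omitting singlets, the massless observable matter in representations of
$U(4)\times Sp(2)_L\times Sp(2)_R$ is
\begin{align*}
\hbox{Left-handed fermions:}\quad & 3\times(4,2,1)+3\times(4^*,1,2)\\
 & +2\times(16,1,1)+(10,1,1)+(10^*,1,1)\\
\hbox{Complex scalars:}\quad & 2\times(4,2,1)+2\times(4,1,2)+2\times(6,1,1)\\
\hbox{Real scalars:}\quad & 10\times(1,2,2)+2\times(1,3,1)+2\times(1,1,3).
\end{align*}
The two $Sp(2)$ factors have no gauginos, and the Higgs candidates $(1,2,2)$ have no fermionic partners.
The three families are accompanied by only two sets of scalars. This proves property 5.

We conclude that explicitly non-supersymmetric, tachyon-free and tadpole-free spectra with three families
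can be built from $N=2$ minimal models, as the authors of \cite{GS2} expected on statistical grounds.
There is no conflict with their search, which was limited to simple current MIPFs, boundaries and
crosscaps. We have not decided whether that smaller class contains an example.

Two limitations should be kept in mind. First, the mixed matter (\ref{OH}) is non-chiral with respect to
the observable group and to the hidden group separately, but chiral with respect to their product. This is
type 3b in the classification of \cite{ADKS}. It adds no SM-chiral exotics, but it was excluded from the
search made there, and we have not found a solution without it. Secondly, as in \cite{GS2}, all statements
hold at lowest order in string perturbation theory. Loop corrections are expected to generate a dilaton
tadpole and a potential for the massless scalars, and we make no claim about stability at that order. Since
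the one-loop amplitudes of this model are explicit sums of theta functions, it may be a useful place to
study that question.

\end{document}
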